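\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Var}{Var}
\allowdisplaybreaks[1]
\title[Endpoint derivative inequalities for maximal functions]{Endpoint derivative inequalities for maximal functions of convolution type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the endpoint inequality $\norm{\nabla M_\varphi f}_1\le C\norm{\nabla f}_1$, in every dimension, for the maximal operator of every bounded, compactly supported, radially nonincreasing kernel $\varphi$ of integral one. The kernel need not be continuous. One can take $C=C_d(1+\log E)$ with $E=\norm{\varphi}_\infty|\supp\varphi|$, and this dependence on $E$ is optimal in every dimension. For this class of kernels, the result answers questions of Carneiro and of Carneiro and Weigt. The proof is self-contained and also gives a short proof of the Haj\l asz--Onninen inequality for centered balls.
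\end{abstract}
\maketitle

\section{Introduction}

The maximal function of a radially nonincreasing kernel is dominated pointwise by the centered Hardy--Littlewood maximal function. We ask how much of this domination survives at the level of derivatives when $p=1$. Our main result shows that the endpoint gradient inequality holds for all bounded kernels of compact support, and it determines the optimal order of the constant in terms of one dilation-invariant parameter. An explicit family of two-step kernels shows that this order is attained.

\subsection{Background and notation}
Let $\varphi\ge0$ be radially nonincreasing on $\R^d$, with $\int\varphi=1$, and put
\[
 M_\varphi f(x):=\sup_{r>0}\int\varphi(y)\,|f(x+ry)|\,dy .
\]
The normalized indicator of a ball gives the centered Hardy--Littlewood operator $M$, and $M_\varphi f\le Mf$ for every $\varphi$. Kinnunen's argument~\cite{Ki} shows that $M_\varphi$ preserves $W^{1,p}(\R^d)$ for $1<p<\infty$, with
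\begin{equation}\label{eq:kinnunen}
 |\nabla M_\varphi f|\le M(|\nabla f|)\ \text{ a.e.},\qquad
 \norm{\nabla M_\varphi f}_p\le C_d\,p'\norm{\nabla f}_p,\qquad p'=\frac p{p-1}.
\end{equation}
This says nothing at $p=1$. Haj\l asz and Onninen~\cite{HO} asked whether the gradient inequality nevertheless holds there for the Hardy--Littlewood operators.

For the uncentered operator on the line the answer is very precise. After the work of Tanaka~\cite{Ta}, Aldaz and P\'erez L\'azaro~\cite{AP} obtained the sharp constant $1$ at $p=1$. Recently Liao, Madrid, and Palsson~\cite{LMP} found the sharp constant for every $1<p<\infty$. Their constants stay bounded as $p\downarrow1$, unlike the one in \eqref{eq:kinnunen}. They point to centered operators, operators of convolution type, and higher dimensions as further settings for such questions.

In those settings even the finiteness of the endpoint constant is delicate, because the maximal function can have local maxima at points where it exceeds $|f|$. Kurka~\cite{Ku} proved that $\Var(Mf)\le240004\Var(f)$ on the line. Carneiro and Svaiter~\cite{CS} obtained the constant $1$ on the line for the Gauss and Poisson kernels by using the underlying differential equations; see also~\cite{CFS}. In higher dimensions, Weigt~\cite{We} treated uncentered cubes. The problem for centered balls was solved in the plane by OpenAI~\cite{OAI} and in all dimensions by Long~\cite{Lo}, who also covers convex bodies of class $C^{1,\theta}$.

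For general kernels, Carneiro~\cite[Question 6]{Ca} asked whether $\Var(M_\varphi f)\le C(\varphi)\Var(f)$ on the line. Carneiro and Weigt~\cite{CW} conjectured that the endpoint inequality holds in every dimension with a constant independent of $\varphi$. They proved this for characteristic functions on the line and for radial characteristic functions in $\R^d$, and they singled out the existence of a constant $C_{d,\varphi}$ as an intermediate problem.

The closest earlier work on this problem is again~\cite{Lo}, which treats certain classes of profiles when $d\ge2$. The concentration estimate used there is formulated for mixtures of dilates whose radii lie in a compact subinterval of $(0,\infty)$. The general endpoint criterion of that paper gives a constant that grows at least linearly with the height of the kernel.

We call $\varphi$ \emph{admissible} if it is nonnegative, radially nonincreasing, bounded, compactly supported, and of integral one. Its \emph{eccentricity} is
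\[
 E(\varphi):=\norm{\varphi}_\infty\,|\supp\varphi|\ \ge1 .
\]
It equals $1$ exactly for the Hardy--Littlewood kernel. The space $BV(\R^d)$ consists of the integrable functions whose distributional gradient $Df$ is a finite measure. We write $t_\pm=\max\{\pm t,0\}$. The letters $C$ and $c$ denote positive constants that depend only on $d$.

\subsection{The endpoint derivative inequality}

\begin{theorem}\label{thm:main}
Let $d\ge1$ and let $\varphi$ be admissible. For every $f\in BV(\R^d)$ we have $M_\varphi f\in BV_{\mathrm{loc}}(\R^d)$ and
\begin{equation}\label{eq:main}
 |DM_\varphi f|(\R^d)\le C_d\bigl(1+\log E(\varphi)\bigr)\,|Df|(\R^d).
\end{equation}
If $f\in W^{1,1}(\R^d)$, then $M_\varphi f\in W^{1,1}_{\mathrm{loc}}(\R^d)$. The logarithm is optimal: for every sufficiently large $E$ there are an admissible $\varphi$ with $E(\varphi)\le E$ and a nonzero, nonnegative $f\in C_c^\infty(\R^d)$ such that
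\begin{equation}\label{eq:lower}
 \norm{\nabla M_\varphi f}_1\ge c_d\log E\,\norm{\nabla f}_1 .
\end{equation}
\end{theorem}

\begin{remark}
The profile of $\varphi$ may have infinitely many jumps and a singular continuous part, also near the origin and near the edge of its support. To our knowledge, the finiteness of the constant for all admissible kernels is new in every dimension, including $d=1$. By \eqref{eq:lower}, the kernel-independent constant conjectured in~\cite{CW} does not exist, and \eqref{eq:main} is the correct replacement.

We do not treat unbounded kernels or kernels of unbounded support, and we make no attempt to optimize $C_d$. In particular, we do not decide whether $\Var(Mf)\le\Var(f)$ on the line.
\end{remark}

\subsection{The constant for \texorpdfstring{$p>1$}{p>1}}
Theorem~\ref{thm:main} also removes the blow-up in \eqref{eq:kinnunen}. Thus the qualitative behavior found in~\cite{LMP} is shared by all admissible kernels, in all dimensions.

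\begin{proposition}\label{prop:p}
If $\varphi$ is admissible, $1<p<\infty$, and $f\in W^{1,p}(\R^d)$, then
\[
 \norm{\nabla M_\varphi f}_p\le C_d\min\{p',\,1+\log E(\varphi)\}\,\norm{\nabla f}_p .
\]
\end{proposition}

\subsection{Proof strategy}
The overall architecture comes from~\cite{OAI,Lo}. One first bounds the negative part of a directional derivative, at a single scale, by the part of $\nabla f$ that leaves a cone, with a discount for fine scales. One then chooses directions that seldom change from one scale to the next. The idea that the mass near a maximizing sphere is usually concentrated is also taken from those papers. We use none of their results, and we carry out both steps differently.

In the first step we compare $f$ with a slightly smoother function. Outside a small set, a point where the maximal function decreases is the lowest point of a short segment ending there. Each short segment therefore contains essentially one drop, and smoothing hardly changes the size of a drop. The small set is controlled by the concavity of a random lower envelope, in the spirit of the sampling method of Clarkson and Shor~\cite{ClS}. This step uses no modulus of continuity of the kernel. In the second step, an explicit recursion produces a smooth field of directions, and a single integration by parts sums all the scales.

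Sections~\ref{sec:balls}--\ref{sec:local} contain the first step, and Sections~\ref{sec:field} and~\ref{sec:global} the second. Section~\ref{sec:approx} passes to general functions, and Section~\ref{sec:sharp} proves \eqref{eq:lower}. Proposition~\ref{prop:p} is proved in Section~\ref{sec:p}.

\section{Proof of Theorem \ref{thm:main}}

After a dilation, $\supp\varphi$ is the closed unit ball. Put $\beta=\max\{3,\norm{\varphi}_\infty\}$, so that $1\le\log\beta\le C(1+\log E(\varphi))$. There is a positive measure $\rho$ on $(0,1]$, of mass at most $\beta$, such that
\[
 \varphi=\int \mathbf 1_{B(0,s)}\,d\rho(s)\qquad\text{almost everywhere}.
\]
For a real-valued function $g$, smooth until Section~\ref{sec:approx}, we write
\[
 u(x,r)=u_g(x,r):=\int\varphi(y)\,g(x+ry)\,dy .
\]
There is no absolute value here, and $\nabla$ always refers to the variable $x$. We repeatedly use the following fact: where a maximum of functions is differentiable, its derivative equals that of any differentiable member attaining the maximum.

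\subsection{Maximizing balls}\label{sec:balls}
For a unit vector $e$, define
\[
 D_e(v):=(|v|-2v\cdot e)_+\le3|v| .
\]
Then $(e+w)\cdot v\ge-D_e(v)/2$ whenever $|w|\le1/2$. For now take $e=e_1$, and put
\begin{gather*}
 Q=B(0,1),\qquad W=B(0,4),\qquad d\mu=|\nabla g|\,dx,\qquad S=S_g:=\max_{1\le r\le2}u(\cdot,r),\\
 V(g):=\int_WD_{e_1}(\nabla g),\qquad \Psi(g):=\int_Q(\partial_1S_g)_- .
\end{gather*}
For $|x|\le2$, $1\le r\le2$, and $|w|\le1/2$ we have
\begin{equation}\label{eq:cone}
 (e_1+w)\cdot\nabla u(x,r)\ge-\frac12\int_W\varphi\Bigl(\frac{t-x}2\Bigr)D_{e_1}(\nabla g(t))\,dt\ge-\frac{\beta V(g)}2 .
\end{equation}
Integrating the first inequality in $x$ gives
\begin{equation}\label{eq:trivial}
 \Psi(g)\le2^{d-1}V(g).
\end{equation}

In this subsection and the next we normalize $V(g)=1$. Call $(x,r)\in Q\times[1,2]$ \emph{descending} if $\partial_1u(x,r)\le0$. Since $|v|\le2v_1+D_{e_1}(v)$, a descending pair satisfies
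\begin{equation}\label{eq:low}
 \int\mu(B(x,sr))\,d\rho(s)=\int\varphi\Bigl(\frac{t-x}r\Bigr)d\mu(t)\le\beta .
\end{equation}
We have no bound for $\mu(W)$, since $\mu$ may be arbitrarily large just outside these balls.

Fix $0<\kappa\le c_0/\beta$, where $c_0>0$ is a sufficiently small dimensional constant, and set
\[
 a=\kappa^6,\qquad \eps=\kappa^{36},\qquad\delta=\kappa^{43}.
\]
Let $\nu=\mu\times\rho$ on $W\times(a,1]$. For $\omega=(t,s)$ in this set, define
\[
 \gamma_\omega(x)=\frac{|x-t|^2}{s^2},\qquad q_\omega(x)=\frac{x-t}{s^2},\qquad
 \mathcal A(x,r)=\{\omega:|\gamma_\omega(x)-r^2|\le\eps\}.
\]
Thus $t\in B(x,sr)$ if and only if $\gamma_\omega(x)<r^2$. The set $\mathcal A=\mathcal A(x,r)$ describes the mass close to the boundary spheres. On it we have $1/2\le|q_\omega(x)|\le3/a$. We write $q_{\omega,j}$ for the coordinates of $q_\omega(x)$.

\begin{lemma}[Concentration]\label{lem:conc}
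There is a measurable set $X\subset Q$ with $|X|\le C\kappa^2$ and the following property. If $(x,r)$ is descending and $x\notin X$, then $\mu(B(x,3a))\le\kappa^2$, and at least one of the following holds:
\begin{enumerate}
\item[(a)] $\nu(\mathcal A)\le\kappa^8$;
\item[(b)] $|r^2-1|>\eps$, $|r^2-4|>\eps$, and there is $\lambda_0\in[-3/a,3/a]$ with
\[
 \nu\{\omega\in\mathcal A:|q_{\omega,1}-\lambda_0|>\kappa^2\}\le\kappa^8 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Define $s_0$ by $\beta|B(0,s_0)|=1/2$, and note that $3a\le s_0/2$. At least half of the mass of $\varphi$ lies outside $B(0,s_0)$, so $\rho((s_0,1])\ge c$. By \eqref{eq:low}, the center of every descending pair lies in
\[
 Q_0=\{x\in Q:\mu(B(x,s_0))\le C\beta\}.
\]
We can cover $Q_0$ by $Cs_0^{-d}\le C\beta$ balls of radius $s_0/2$ centered in $Q_0$. The $s_0/2$-neighborhood of $Q_0$ therefore has $\mu$-mass at most $C\beta^2$, and $\int_{Q_0}\mu(B(x,3a))\,dx\le C\beta^2a^d$. Consequently, the set $X_1=\{x\in Q_0:\mu(B(x,3a))>\kappa^2\}$ has measure at most $C\kappa^2$.

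Next let $\Pi$ be a Poisson point process with the finite intensity measure $\nu/\beta$. For $b\in\{1,2,3\}$ put
\[
 G_b(x)=\min\Bigl\{b^2,\ \min_{\omega\in\Pi}\gamma_\omega(x)\Bigr\},\qquad H_b(x)=G_b(x)-\frac{|x|^2}{a^2}.
\]
Every $H_b$ is concave, and $|H_b|\le C/a^2$ on $W$. With $\ell=3\eps/\kappa^2$, set
\[
 \Gamma_{b,j}(x)=2H_b(x)-H_b(x+\ell e_j)-H_b(x-\ell e_j)\ge0,\qquad \Gamma=\sum_{b,j}\mathbb E\,\Gamma_{b,j}.
\]
A concave function $H$ of one variable satisfies
\[
 \int_{-1}^1\bigl(2H(x)-H(x+\ell)-H(x-\ell)\bigr)dx\le C\ell^2\sup_{[-3,3]}|H| .
\]
Hence $\int_Q\Gamma\le C\ell^2/a^2$. We claim that if $(x,r)$ is descending and both (a) and (b) fail, then
\begin{equation}\label{eq:Gamma}
 \Gamma(x)\ge c\,\eps\,(\kappa^8/\beta)^2 .
\end{equation}
The set $X_2\subset Q$ on which \eqref{eq:Gamma} holds has measure at most $C\eps\beta^2\kappa^{-20}a^{-2}\le C\kappa^2$. So the claim proves the lemma with $X=X_1\cup X_2$.

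To prove the claim, let $\mathcal N$ be the event that $\Pi$ contains no $\omega$ with $\gamma_\omega(x)<r^2-\eps$. By \eqref{eq:low}, $\mathbb P(\mathcal N)\ge e^{-1}$, and $\mathcal N$ is independent of $\Pi\cap\mathcal A$. We also have
\begin{equation}\label{eq:taylor}
 \gamma_\omega(x\pm\ell e_j)\le r^2+\eps\pm2\ell q_{\omega,j}+\ell^2/a^2\qquad(\omega\in\mathcal A).
\end{equation}

Suppose first that $|r^2-b^2|\le\eps$ for some $b\in\{1,2\}$. There are an index $j$, a sign, and a subset of $\mathcal A$ of measure at least $\kappa^8/(2d)$ on which $\pm q_{\omega,j}\ge1/(2\sqrt d)\ge\kappa^2$. With probability at least $c\kappa^8/\beta$, the event $\mathcal N$ occurs and $\Pi$ meets this subset. Then $G_b(x)\ge r^2-\eps$. We estimate $G_b$ by \eqref{eq:taylor} at $x\mp\ell e_j$, and by $b^2\le r^2+\eps$ at $x\pm\ell e_j$. This gives
\[
 \Gamma_{b,j}(x)\ge2\ell\kappa^2-4\eps=2\eps .
\]

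Otherwise, choose quantiles $\lambda_-,\lambda_+\in[-3/a,3/a]$ of $q_{\omega,1}$ on $\mathcal A$ such that
\[
 \nu\{q_{\omega,1}<\lambda_-\}\le\tfrac12\kappa^8\le\nu\{q_{\omega,1}\le\lambda_-\},\qquad
 \nu\{q_{\omega,1}>\lambda_+\}\le\tfrac12\kappa^8\le\nu\{q_{\omega,1}\ge\lambda_+\},
\]
all sets being taken inside $\mathcal A$. Since (b) fails for $\lambda_0=\lambda_-$, we have $\lambda_+-\lambda_->\kappa^2$. With probability at least $c(\kappa^8/\beta)^2$, the event $\mathcal N$ occurs and $\Pi$ meets both of the disjoint sets $\{q_{\omega,1}\le\lambda_-\}$ and $\{q_{\omega,1}\ge\lambda_+\}$. Apply \eqref{eq:taylor} at $x+\ell e_1$ with a point of the first set, and at $x-\ell e_1$ with a point of the second. We obtain $\Gamma_{3,1}(x)\ge2\eps$. In both cases \eqref{eq:Gamma} follows.
\end{proof}

\subsection{Backward paths}

\begin{lemma}\label{lem:path}
Let $x\in Q\setminus X$, and suppose that $\partial_1S(x)$ exists and is less than $-\kappa$. Then $S(x-\tau e_1)\ge S(x)$ for all $0\le\tau\le\delta$.
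\end{lemma}

\begin{proof}
Let $r\in[1,2]$ be a maximizing radius at $x$. Then $\partial_1u(x,r)<-\kappa$, so Lemma~\ref{lem:conc} applies. In case (a), put $\lambda=0$ and $\mathcal G=\emptyset$. Otherwise put
\[
 \lambda=(\lambda_0+2\kappa^2)/r,\qquad\mathcal G=\{\omega\in\mathcal A:|q_{\omega,1}-\lambda_0|\le\kappa^2\};
\]
here $r$ is an interior maximizer, so $\partial_ru(x,r)=0$. In both cases
\begin{equation}\label{eq:lambda}
 |\lambda|\le\frac4a,\qquad\lambda\,\partial_ru(x,r)=0,\qquad\nu(\mathcal A\setminus\mathcal G)\le\kappa^8,\qquad
 \kappa^2\le\lambda r-q_{\omega,1}\le3\kappa^2\ \text{ on }\mathcal G .
\end{equation}
For $0\le\tau\le\delta$ let $x_\tau=x-\tau e_1$ and $r_\tau=r-\lambda\tau$. Then $r_\tau\in[1,2]$, because $4\delta/a<\eps/4$. Define
\[
 P(\tau)=(\partial_1+\lambda\partial_r)u(x_\tau,r_\tau)=-\frac{d}{d\tau}u(x_\tau,r_\tau).
\]
We have $P(0)<-\kappa$. It suffices to prove
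\begin{equation}\label{eq:goal}
 |r_\tau P(\tau)-rP(0)|\le C\beta\kappa^2 .
\end{equation}
Indeed, since $\beta\kappa\le c_0$, this forces $P<0$ on $[0,\delta]$. Hence $S(x_\tau)\ge u(x_\tau,r_\tau)\ge u(x,r)=S(x)$.

\smallskip\noindent\emph{The mass met along the path.}
For $\omega=(t,s)$, the function
\[
 F_\omega(\tau):=\gamma_\omega(x_\tau)-r_\tau^2=F_\omega(0)+2\tau(\lambda r-q_{\omega,1})+\tau^2(s^{-2}-\lambda^2)
\]
is negative exactly when $t\in B(x_\tau,sr_\tau)$. If it vanishes somewhere on $[0,\delta]$, then $|q_\omega|\le3/a$ and $|F_\omega(0)|\le C\delta/a\le\eps$, so $\omega\in\mathcal A$. If $\omega\in\mathcal G$, then $F_\omega$ is increasing on $[0,\delta]$ by \eqref{eq:lambda}. Thus only points of $\mathcal A\setminus\mathcal G$ can enter the moving balls, and \eqref{eq:low} gives
\begin{equation}\label{eq:massalong}
 \int_{(a,1]}\mu(B(x_\tau,sr_\tau))\,d\rho(s)\le2\beta .
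\end{equation}

\smallskip\noindent\emph{Reduction to the boundary spheres.}
Put $T(y,\tau)=x_\tau+r_\tau y$ and $Y(y)=e_1+\lambda y=-\partial_\tau T$. Then
\[
 P(\tau)=\int P_s(\tau)\,d\rho(s),\qquad P_s(\tau)=\int_{|y|<s}Y(y)\cdot\nabla g(T(y,\tau))\,dy .
\]
For $s\le a$ we have $|Y|\le5$ and $B(x_\tau,sr_\tau)\subset B(x,3a)$. These $s$ contribute at most $5\beta\kappa^2$ to $|P(\tau)|$.

For $s>a$ we have $|Y|\le5/a$, and the divergence theorem gives
\[
 r_\tau P_s(\tau)=\int_{|y|=s}g(T(y,\tau))\,Y\cdot n\,d\sigma(y)-\lambda d\int_{|y|<s}g(T(y,\tau))\,dy .
\]
Here $n=y/s$, and $\sigma$ is surface measure (counting measure if $d=1$). The $\tau$-derivative of the last integral is $-P_s$. By \eqref{eq:massalong}, the last term, integrated over $s>a$, changes by at most $C\beta\delta/a^2\le C\beta\kappa^2$ on $[0,\delta]$. It remains to show that
\begin{equation}\label{eq:spheres}
 \int_{(a,1]}\int_{|y|=s}|g(T(y,\tau))-g(T(y,0))|\,|Y\cdot n|\,d\sigma\,d\rho(s)\le C\beta\kappa^2 .
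\end{equation}
Note that $Y\cdot n=s(\lambda+y_1/s^2)$.

\smallskip\noindent\emph{The tangential part.}
Where $|\lambda+y_1/s^2|\le4\kappa^2$, we have $|Y\cdot n|\le4\kappa^2$. Let $c_s$ be the mean of $g$ on $B(x,s/2)$. This ball lies in $B(x_\tau,sr_\tau)$ and has comparable measure. The trace and Poincar\'e inequalities therefore give
\[
 \int_{|y|=s}|g(T(y,\tau))-c_s|\,d\sigma\le C\mu(B(x_\tau,sr_\tau)),
\]
and the same holds at $\tau=0$. By \eqref{eq:massalong}, this part of \eqref{eq:spheres} is at most $C\beta\kappa^2$.

\smallskip\noindent\emph{The transversal part.}
Where $|\lambda+y_1/s^2|>4\kappa^2$, we use
\[
 |g(T(y,\tau))-g(T(y,0))|\le\frac5a\int_0^\delta|\nabla g(T(y,\tau'))|\,d\tau' .
\]
For $t=T(y,\tau')$ and $\omega=(t,s)$ we have $F_\omega(\tau')=0$ and
\[
 \lambda r-q_{\omega,1}=r\Bigl(\lambda+\frac{y_1}{s^2}\Bigr)-\frac{\tau'(1+\lambda y_1)}{s^2}.
\]
Hence $|\lambda r-q_{\omega,1}|>4\kappa^2-5\delta/a^3>3\kappa^2$, and so $\omega\in\mathcal A\setminus\mathcal G$. Moreover, $F_\omega$ is a nonconstant polynomial of degree at most two, so $t$ has at most two preimages $(y,\tau')$ with $|y|=s$. The Jacobian of $T$ on $\{|y|=s\}\times[0,\delta]$ is $r_{\tau'}^{d-1}|Y\cdot n|\ge|Y\cdot n|$. By the area formula, this part of \eqref{eq:spheres} is at most $(10/a)\nu(\mathcal A\setminus\mathcal G)\le10\kappa^2$. This proves \eqref{eq:spheres} and \eqref{eq:goal}.
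\end{proof}

\subsection{The estimate at one scale}\label{sec:local}

\begin{lemma}\label{lem:step}
Let $0<\kappa\le c_0/\beta$, and let $\tilde g(x)=\mathbb E\,g(x+\xi)$ for a random vector $\xi$ with $|\xi|\le\kappa^{45}$. Then
\[
 \Psi(g)\le\Psi(\tilde g)+C\kappa V(g).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:trivial} and homogeneity, we may assume $V(g)=1$. Write $\eta=\kappa^{45}$ and $\tilde S=S_{\tilde g}$. Apply \eqref{eq:cone} in the directions $2\eta e_1\pm\xi$, take expectations, and maximize over $r$. We obtain
\[
 \tilde S(x-2\eta e_1)-\beta\eta\le S(x)\le\tilde S(x+2\eta e_1)+\beta\eta\qquad(|x|\le1).
\]
It follows that if $x'$ lies to the right of $x$ on a chord of $Q$ parallel to $e_1$, then
\begin{equation}\label{eq:drop}
 S(x)-S(x')\le\int_{[x,x']}(\partial_1\tilde S)_-+2\beta\eta .
\end{equation}
For $|x-x'|\ge4\eta$ this comes from the preceding display. For $|x-x'|<4\eta$ it comes from $\partial_1S\ge-\beta/2$.

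Let $\mathcal F=\{x\in Q\setminus X:\partial_1S(x)<-\kappa\}$. The set $Q\setminus\mathcal F$ contributes at most $\kappa|Q|+\beta|X|\le C\kappa$ to $\Psi(g)$. Cut each chord into at most $3/\delta$ segments $J$ of length at most $\delta$. By Lemma~\ref{lem:path}, on $J\cap\mathcal F$ the function $S$ coincides with its running minimum from the left endpoint $x_J$. The two functions have the same derivative almost everywhere on that set. Therefore, by \eqref{eq:drop},
\[
 \int_{J\cap\mathcal F}(\partial_1S)_-\le S(x_J)-\min_JS\le\int_J(\partial_1\tilde S)_-+2\beta\eta .
\]
Now sum over $J$, integrate over the chords, and use $\beta\eta/\delta\le\kappa$.
\end{proof}

We iterate Lemma~\ref{lem:step} along a fixed chain of mollifiers. Let $\xi_k$, $k\in\Z$, be independent random vectors with a common smooth radial density that is positive exactly on the open unit ball. For $-\infty\le i<j$, let $\psi_{i,j}$ be the density of $\sum_{i<k\le j}2^k\xi_k$. It is even and supported in $\overline{B(0,2^{j+1})}$, and
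\begin{equation}\label{eq:psi}
 \psi_{i,j}+2^j|\nabla\psi_{i,j}|\le C2^{-jd},\qquad\psi_{i,j}\ge c2^{-jd}\ \text{ on }B(0,2^{j-1}).
\end{equation}
The lower bound holds because $|\sum_{i<k<j}2^k\xi_k|\le2^{j-2}$ with probability at least $c$. Put
\[
 g_j=\psi_{-\infty,j}*g,\qquad h_j=\nabla g_j,\qquad\text{so that}\quad h_j=\psi_{i,j}*h_i .
\]
Let $n_0$ be the least integer with $2^{-n_0/45}\le c_0/\beta$. Define $w_{n_0}=1$ and $w_n=2^{-n/45}$ for $n>n_0$. All sums over $n$ below run over $n\ge n_0$. We have
\begin{equation}\label{eq:weights}
 \sum_nw_n\le C,\qquad\sum_nnw_n\le C\log\beta,\qquad\beta2^{-n}\le Cw_{n+1}.
\end{equation}
The middle inequality is the only source of the logarithm in \eqref{eq:main}.

\begin{proposition}\label{prop:local}
For every $j\in\Z$, $x_0\in\R^d$, and unit vector $e$,
\[
 \int_{B(x_0,2^j)}\Bigl(\partial_e\max_{2^j\le r\le2^{j+1}}u(\cdot,r)\Bigr)_-
 \le C\sum_nw_n\int_{B(x_0,2^{j+2})}D_e(h_{j-n}).
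\]
\end{proposition}

\begin{proof}
By dilation, translation, and rotation, take $j=0$, $x_0=0$, and $e=e_1$. For $n\ge n_0$, Lemma~\ref{lem:step} with $\kappa=2^{-n/45}$ gives
\[
 \Psi(g_{-n-1})\le\Psi(g_{-n})+Cw_{n+1}V(g_{-n-1}).
\]
Sum these inequalities and bound $\Psi(g_{-n_0})$ by \eqref{eq:trivial}. Finally, $S_{g_{-n}}\to S_g$ uniformly on $Q$, so $\Psi(g)\le\liminf_n\Psi(g_{-n})$.
\end{proof}

\subsection{A slowly changing field of directions}\label{sec:field}
From now on let $g\in C_c^\infty(\R^d)$, and put $N=\norm{\nabla g}_1$ and $N_j=\norm{h_j}_1$. The sequence $N_j$ is nonincreasing, so
\begin{equation}\label{eq:telescope}
 \sum_{j\in\Z}(N_{j-k}-N_j)\le kN\qquad(k\ge0).
\end{equation}
Let $\theta_l=h_{l+5}/|h_{l+5}|$, with $\theta_l=e_1$ where $h_{l+5}=0$. For $i\le l$ define
\[
 \Delta_{i,l}=\psi_{i,l+5}*|h_i|-|h_{l+5}|\ge0,\qquad\text{so that}\quad\int\Delta_{i,l}=N_i-N_{l+5}.
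\]
The number $\Delta_{i,l}(y)$ is the average of $|h_i|-\theta_l(y)\cdot h_i$ against $\psi_{i,l+5}(y-\cdot)$. Thus \eqref{eq:psi} gives
\begin{equation}\label{eq:align}
 \int_{B(y,16\cdot2^l)}\bigl(|h_i|-\theta_l(y)\cdot h_i\bigr)\le C2^{ld}\Delta_{i,l}(y).
\end{equation}
Since $h_l=\psi_{l-1,l}*h_{l-1}$, it follows that
\begin{equation}\label{eq:alignpt}
 |h_l(y')|-\theta_l(y)\cdot h_l(y')\le C\Delta_{l-1,l}(y)\qquad\text{if }|y'-y|\le8\cdot2^l .
\end{equation}

Let $\Lambda\ge3$ be an integer, to be fixed in terms of $d$ in Lemma~\ref{lem:field}. Until then, no constant depends on $\Lambda$. Let $\mathcal L=\{l_0,l_0+\Lambda,\dots,l_1\}$ be a finite set of \emph{levels}. Starting from $\zeta_{l_1+\Lambda}=0$, define downward for $l\in\mathcal L$
\begin{gather*}
 \alpha_l=\min\bigl\{1,\,(16|\theta_l-\zeta_{l+\Lambda}|-1)_+\bigr\}^2,\\
 Z_l=\zeta_{l+\Lambda}+\alpha_l(\theta_l-\zeta_{l+\Lambda}),\qquad\zeta_l=\psi_{l-\Lambda,l}*Z_l .
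\end{gather*}
Thus the inherited direction is corrected only when it is far from $\theta_l$. We have $|Z_l|\le1$, $|\zeta_l|\le1$, and $|Z_l-\theta_l|\le1/8$.

In sums below, $k$ and $l$ range over $\mathcal L$. Put $\bar\alpha_k(x)=2^{-kd}\int_{B(x,3\cdot2^k)}\alpha_k$. The recursion gives
\[
 \zeta_l=\sum_{k\ge l}\psi_{l-\Lambda,k}*\bigl(\alpha_k(\theta_k-\zeta_{k+\Lambda})\bigr).
\]
By \eqref{eq:psi}, we obtain
\begin{equation}\label{eq:slow}
 2^l\sup_{B(x,2^l)}|\nabla\zeta_l|+|\zeta_l(x)-\zeta_{l+\Lambda}(x)|\le C\sum_{k\ge l}2^{l-k}\bar\alpha_k(x).
\end{equation}
For the second term we used $|\zeta_l-\zeta_{l+\Lambda}|\le|\psi_{l-\Lambda,l}*\zeta_{l+\Lambda}-\zeta_{l+\Lambda}|+C\bar\alpha_l$ and the gradient bound at level $l+\Lambda$.

We measure the cost of the corrections by
\[
 K_l:=2^{-ld}\iint_{|y-y'|<8\cdot2^l}\alpha_l(y)\,|h_l(y')|\,dy\,dy' .
\]
For $i<k$, the integral of $|h_i|$ over $B(y,5\cdot2^k)$ is at most that of $\psi_{i,k}*|h_i|$ over $B(y,7\cdot2^k)$. The latter function exceeds $|h_k|$ by a nonnegative function of integral $N_i-N_k$. Hence
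\begin{equation}\label{eq:cost}
 2^{-kd}\int\alpha_k(y)\int_{B(y,5\cdot2^k)}|h_i|\ dy\le K_k+C(N_i-N_k).
\end{equation}

\begin{lemma}\label{lem:field}
If $\Lambda$ is sufficiently large in terms of $d$, then $\sum_lK_l\le CN$.
\end{lemma}

\begin{proof}
For $l<l_1$ we have $\int\zeta_{l+\Lambda}\cdot h_l=\int Z_{l+\Lambda}\cdot h_{l+\Lambda}$. The following sum therefore telescopes:
\[
 \sum_l\int\alpha_l\,(\theta_l-\zeta_{l+\Lambda})\cdot h_l=\int Z_{l_0}\cdot h_{l_0}\le N .
\]
If $\theta$ and $v$ are unit vectors and $|\zeta|\le1$, then
\[
 (\theta-\zeta)\cdot v\ge\tfrac12|\theta-\zeta|^2-|\theta-\zeta|\,|v-\theta|\ge\tfrac14|\theta-\zeta|^2-2(1-\theta\cdot v).
\]
Where $\alpha_l>0$, we have $|\theta_l-\zeta_{l+\Lambda}|>1/16$. Using \eqref{eq:alignpt} with $y'=y$ and then \eqref{eq:telescope}, we get
\begin{equation}\label{eq:diag}
 \sum_l\int\alpha_l|h_l|\le CN+C\sum_l\int\Delta_{l-1,l}\le CN .
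\end{equation}

We now move the factor $\alpha_l$ in $K_l$ from $y$ to $y'$. Since $\sqrt{\alpha_l}$ is a Lipschitz function of $\theta_l-\zeta_{l+\Lambda}$,
\[
 \alpha_l(y)\le2\alpha_l(y')+C|\theta_l(y)-\theta_l(y')|^2+C|\zeta_{l+\Lambda}(y)-\zeta_{l+\Lambda}(y')| .
\]
Let $|y-y'|<8\cdot2^l$. Comparing both directions with that of $h_l(y')$ and using \eqref{eq:alignpt}, we find
\[
 |h_l(y')|\,|\theta_l(y)-\theta_l(y')|^2\le C\Delta_{l-1,l}(y)+C\Delta_{l-1,l}(y').
\]
By \eqref{eq:slow} at level $l+\Lambda$, the difference of $\zeta_{l+\Lambda}$ is at most $C\sum_{k>l}2^{l-k}\bar\alpha_k(y')$. Together with \eqref{eq:cost}, these estimates give
\[
 K_l\le C\int\alpha_l|h_l|+C\int\Delta_{l-1,l}+C\sum_{k>l}2^{l-k}(K_k+N_l-N_k).
\]
Summing over $l$ with \eqref{eq:diag} and \eqref{eq:telescope}, we obtain
\[
 \sum_lK_l\le CN+C2^{-\Lambda}\sum_lK_l .
\]
The sum is finite, so the last term can be absorbed when $\Lambda$ is large.
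\end{proof}

Fix such a $\Lambda$; constants may now depend on it. We next bound the cost of the corrections against the derivatives of $u$. Put $U=|\nabla u|+|\partial_ru|$.

\begin{lemma}\label{lem:G}
For $0<s\le1$,
\[
 G(s):=\sum_k\int\bar\alpha_k(x)\,U(x,s2^k)\,dx\le C\bigl(1+\log(1/s)\bigr)N\log\beta .
\]
\end{lemma}

\begin{proof}
Let $2^{j-1}<r\le2^j$. The derivatives of $u(\cdot,r)$ are sums of convolutions of components of $\nabla g$ with the $r$-dilates $\phi_r$ of the kernels $\phi=\varphi$ and $\phi=\pm y_i\varphi$. These kernels satisfy $\norm{\phi}_1\le1$ and $|D\phi|(\R^d)\le C\beta$. Write
\[
 \nabla g=h_{j-n_0}+\sum_n(h_{j-n-1}-h_{j-n}).
\]
The convolution of $\phi_r$ with the $n$th difference is the convolution of $h_{j-n-1}$ with $\phi_r-\phi_r*\psi_{j-n-1,j-n}$. This kernel is supported in $B(0,2^{j+1})$ and has $L^1$ norm at most $C\beta2^{-n}\le Cw_{n+1}$. So for $j\le k$,
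\[
 \int_{B(y,3\cdot2^k)}U(x,r)\,dx\le C\sum_nw_n\int_{B(y,5\cdot2^k)}|h_{j-n}| .
\]
Choose the integer $b\ge0$ with $2^{-b-1}<s\le2^{-b}$, and take $j=k-b$. By \eqref{eq:cost}, Lemma~\ref{lem:field}, and \eqref{eq:telescope},
\[
 G(s)\le C\sum_nw_n\sum_k(K_k+N_{k-b-n}-N_k)\le CN\sum_nw_n(1+b+n).
\]
Now apply \eqref{eq:weights}.
\end{proof}

\subsection{The derivative estimate}\label{sec:global}

\begin{proposition}\label{prop:global}
Let $g\in C_c^\infty(\R^d)$ and $m=\max\{u(\cdot,r):2^{l_0-\Lambda}\le r\le2^{l_1}\}$. Then
\[
 \norm{\nabla m}_1\le C\log\beta\,\norm{\nabla g}_1 .
\]
\end{proposition}

\begin{proof}
For $l\in\mathcal L$ put
\[
 S_l=\max_{2^{l-\Lambda}\le r\le2^l}u(\cdot,r),\qquad u_l=u(\cdot,2^l),\qquad O_l=\int_0^{2^l}|\partial_ru(\cdot,r)|\,dr .
\]
Let $l(x)$ be the least level with $S_l(x)=m(x)$. Fix a Lipschitz function $\Theta:[0,\infty)\to[0,1]$ that equals $1$ on $[0,1/16]$ and $0$ on $[1/8,\infty)$. For a unit vector $e$, define
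\[
 \chi_l=\chi_l^e:=\Theta\bigl(\bigl|\zeta_l-|\zeta_l|e\bigr|\bigr)\quad(l\in\mathcal L),\qquad\chi_{l_1+\Lambda}:=0 .
\]
For each $x$ and $l$, the set of $e$ with $\chi_l^e(x)=1$ contains a spherical cap of radius $1/16$. The integral of $|v\cdot e|$ over such a cap is at least $c|v|$. It therefore suffices to prove, uniformly in $e$, that
\begin{equation}\label{eq:dir}
 \int\chi_{l(x)}(x)\,|\partial_em(x)|\,dx\le CN\log\beta .
\end{equation}

\smallskip\noindent\emph{Integration by parts.}
Split any $\mathcal K\subset\mathcal L$ into maximal runs $\mathcal R$ of consecutive levels, and put
\[
 \Phi_{\mathcal K}=\sum_{\mathcal R}\Bigl(\max_{l\in\mathcal R}S_l-u_{\max\mathcal R}\Bigr).
\]
Adding one level $l$ to $\mathcal K$ changes $\Phi_{\mathcal K}$ by at most $O_l$. To see this, note that the values $u(x,r)$ with $r\le2^l$ differ from each other by at most $O_l(x)$. The term of the run ending at $l-\Lambda$, if there is one, lies in $[0,O_l]$ and disappears. If a run begins at $l+\Lambda$, its maximum is already at least $u_l$, so its term increases by an amount in $[0,O_l]$. If no run begins there, a new term in $[0,O_l]$ appears.

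Let $\mathcal K_t(x)=\{l:\chi_l(x)>t\}$ and $\Phi(x)=\int_0^1\Phi_{\mathcal K_t(x)}(x)\,dt$. The preceding observation gives
\[
 \Bigl|\Phi(x')-\int_0^1\Phi_{\mathcal K_t(x)}(x')\,dt\Bigr|\le\sum_l|\chi_l(x')-\chi_l(x)|\,O_l(x').
\]
Hence $\Phi$ is Lipschitz with compact support, and for almost every $x$
\[
 \partial_e\Phi(x)\ge\int_0^1(\partial_e\Phi_{\mathcal K})(x)\big|_{\mathcal K=\mathcal K_t(x)}\,dt-\sum_l|\nabla\chi_l(x)|\,O_l(x).
\]
The maximum over a run has the derivative of one of its members. If the run contains $l(x)$, that derivative is $\partial_em=|\partial_em|-2(\partial_eS_{l(x)})_-$. Thus, almost everywhere,
\[
 \partial_e\Phi_{\mathcal K}\ge\mathbf 1_{\{l(x)\in\mathcal K\}}|\partial_em|-2\sum_{l\in\mathcal K}(\partial_eS_l)_--\sum_{l\in\mathcal K,\ l+\Lambda\notin\mathcal K}|\nabla u_l| .
\]
Since $\int\partial_e\Phi=0$, the left side of \eqref{eq:dir} is at most
\begin{equation}\label{eq:three}
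 2\sum_l\int\chi_l(\partial_eS_l)_-+\sum_l\int(\chi_l-\chi_{l+\Lambda})_+|\nabla u_l|+\sum_l\int|\nabla\chi_l|\,O_l .
\end{equation}

\smallskip\noindent\emph{The changes of direction.}
The term $l=l_1$ of the second sum is at most $N$. By \eqref{eq:slow} and Lemma~\ref{lem:G}, the remaining terms of the second and third sums total at most
\[
 C\sum_{b\ge0}\Bigl(2^{-b}G(2^{-b})+\int_0^{2^{-b}}G(s)\,ds\Bigr)\le CN\log\beta .
\]

\smallskip\noindent\emph{The negative derivatives.}
Suppose that $\chi_l(x_1)>0$, and let $v$ satisfy $D_e(v)>0$. Then $v\cdot e<|v|/2$, so $v\cdot\zeta_l(x_1)\le(\frac12+\frac18)|v|$. Since $\zeta_l=\psi_{l-\Lambda,l}*Z_l$ and $|Z_l-\theta_l|\le1/8$, we get $v\cdot(\psi_{l-\Lambda,l}*\theta_l)(x_1)\le\frac34|v|$. Therefore, for every vector $v$,
\[
 D_e(v)\le12\int\psi_{l-\Lambda,l}(x_1-y)\bigl(|v|-v\cdot\theta_l(y)\bigr)dy .
\]
Let $l-\Lambda\le j<l$, and let $B(x_0,2^j)$ contain such a point $x_1$. Combining the last inequality with \eqref{eq:align} gives
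\[
 \int_{B(x_0,2^{j+2})}D_e(h_{j-n})\le C\int_{B(x_0,3\cdot2^l)}\Delta_{j-n,l}.
\]
Almost everywhere, $\partial_eS_l$ is the derivative of the maximum over one of the ranges $2^j\le r\le2^{j+1}$ with $l-\Lambda\le j<l$. For each $j$, cover $\R^d$ by balls of radius $2^j$ centered on a lattice of mesh $c2^j$. Apply Proposition~\ref{prop:local} to those balls that meet $\{\chi_l>0\}$. The balls $B(x_0,3\cdot2^l)$ have bounded overlap, so the first sum in \eqref{eq:three} is at most
\[
 C\sum_{j\in\Z}\sum_nw_n(N_{j-n}-N_{j+\Lambda+5})\le CN\sum_nw_n(n+\Lambda+5)\le CN\log\beta .
\]
This proves \eqref{eq:dir}.
\end{proof}

\subsection{Approximation}\label{sec:approx}
For $0<b\le\infty$ write $M^bg=\sup_{0<r<b}u_g(\cdot,r)$. For finite $b$ write $M_bg=\sup_{r\ge b}u_g(\cdot,r)$. We use standard facts about $BV$ functions from~\cite[Chapter 3]{AFP}.

\begin{proof}[Proof of \eqref{eq:main} and of the Sobolev regularity]
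By dilation, Proposition~\ref{prop:global} holds for every range of radii $[2^{-k\Lambda}b,b]$ with $k\ge1$ and $b<\infty$. Given $g\in BV(\R^d)$, choose $g^{(i)}\in C_c^\infty$ with $g^{(i)}\to g$ in $L^1$ and $\norm{\nabla g^{(i)}}_1\to|Dg|(\R^d)$. The maxima over a fixed range of radii converge uniformly. By lower semicontinuity of the variation, the estimate passes to $g$.

All these maxima are bounded in absolute value by $Mg$. This function is locally integrable, because $g\in L^{d/(d-1)}$ (with $g\in L^\infty$ if $d=1$). Letting $k\to\infty$, and then $b\to\infty$ if necessary, we obtain
\begin{equation}\label{eq:signed}
 |DM^bg|(\R^d)\le C\log\beta\,|Dg|(\R^d)\qquad(0<b\le\infty).
\end{equation}
Taking $g=|f|$ and $b=\infty$ proves \eqref{eq:main}.

We next localize. Let $I$ be an open cube of side $b$, and let $g\in W^{1,1}_{\mathrm{loc}}$. Let $c_I$ be the mean of $g$ on $5I$. Choose a cutoff $\vartheta$ supported in $5I$, equal to $1$ on $4I$, with $|\nabla\vartheta|\le C/b$. On $2I$ we have $M^bg=M^b(\vartheta(g-c_I))+c_I$. So \eqref{eq:signed} and the Poincar\'e inequality give
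\begin{equation}\label{eq:localized}
 |DM^bg|(2I)\le C\log\beta\int_{5I}|\nabla g| .
\end{equation}

Finally, let $f\in W^{1,1}$ and $g=|f|$, and let $F$ be a compact set of measure zero. We have $M_\varphi f=\max\{M^bg,M_bg\}$, and $M_bg$ is Lipschitz. Hence $|DM_\varphi f|(F)\le|DM^bg|(F)$. Apply \eqref{eq:localized} to those cubes of a grid of mesh $b$ whose closures meet $F$. This gives
\[
 |DM_\varphi f|(F)\le C\log\beta\int_{\{\operatorname{dist}(\cdot,F)\le Cb\}}|\nabla g|\longrightarrow0\qquad(b\downarrow0).
\]
Thus $DM_\varphi f$ is absolutely continuous.
\end{proof}

\subsection{Sharpness}\label{sec:sharp}
We use a kernel with two widely separated scales. A distant part of $f$, seen only by the wide component, makes a discrete set of radii optimal. Small bumps, seen by the narrow component, then produce a logarithmic amount of variation each. The distant part is paid for once and serves many bumps.

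\begin{proof}[Proof of \eqref{eq:lower}]
Let $v_d=|B(0,1)|$, and let $A_s$ denote the average over the centered ball of radius $s$. For a large integer $n$ and a dimensional constant $\epsilon\in(0,1/2]$ chosen below, put $R=n^{3d}$, $L=n^2$, and
\[
 \varphi=\frac{1-\epsilon}{v_d}\mathbf 1_{B(0,1)}+\frac{\epsilon}{v_dR^d}\mathbf 1_{B(0,R)} .
\]
Then $E(\varphi)\le R^d$ and $u_g(\cdot,r)=(1-\epsilon)A_rg+\epsilon A_{Rr}g$.

For $F\in C_c^\infty((0,\infty))$ let $g_F(t)=F'(|t|)|t|^{1-d}$. This function has mean zero. If $|x|<s$, polar coordinates give
\begin{equation}\label{eq:polar}
 \int_{B(x,s)}g_F=\int_{S^{d-1}}F(\varrho(\omega))\,d\omega ,
\end{equation}
where $\varrho(\omega)\in[s-|x|,s+|x|]$ is the distance from the origin to $\partial B(x,s)$ in the direction $\omega$.

\smallskip\noindent\emph{The bumps.}
Fix $F_1\ge0$ supported in $(0,3)$ with $F_1=1$ on $[1,2]$. Let $b=g_{F_1}$ and $C_1=\norm{b}_1$. If $|x|=s-1>0$, then $1\le\varrho(\omega)\le2$ whenever $\omega\cdot x\le-|x|/2$. So \eqref{eq:polar} gives $\int_{B(x,s)}b\ge c_1>0$. For all $x$ and $s$ we have $|\int_{B(x,s)}b|\le C_1$, and the integral vanishes unless $||x|-s|<3$. Take $\epsilon=c_1/(8C_1)$.

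Let $\mathcal Z=L\Z^d\cap B(0,R/2)$ and $b_z=b(\cdot-z)$. Suppose that $z\in\mathcal Z$ and $|x-z|\le30n$. The sphere $\partial B(x,s)$ meets the ball $B(z',3)$, for $z'\in\mathcal Z\setminus\{z\}$, only if $s\ge L/2$. In that case it meets at most $C(s/L)^{d-1}$ such balls. Therefore
\begin{equation}\label{eq:others}
 \sum_{z'\ne z}|A_sb_{z'}(x)|\le CL^{-d}\qquad\text{for all }s>0 .
\end{equation}

\smallskip\noindent\emph{The distant part.}
Let $C_2=C_1/(\epsilon v_d)$. Choose $F_2\le0$, supported in the union of the intervals $[(20j+2)R,(20j+18)R]$ for $1\le j\le n$, such that
\[
 F_2=-C_2R^d\ \text{ on each }[(20j+5)R,(20j+15)R],\qquad|F_2'|+R|F_2''|\le CR^{d-1}.
\]
The function $k=g_{F_2}$ satisfies $\norm{k}_\infty\le C$ and $\norm{\nabla k}_1\le CnR^{d-1}$, and it vanishes on $B(0,2R)$. For $|x|\le R$ and $1\le j\le n$, formula \eqref{eq:polar} gives
\begin{equation}\label{eq:selector}
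 A_sk(x)\le0\ \text{ for all }s,\qquad A_{20jR}k(x)=0,\qquad A_{Rr}k(x)=-\frac{dC_2}{r^d}\ \text{ if }|r-20j-10|<3 .
\end{equation}

\smallskip\noindent\emph{The variation.}
Let $g=k+\sum_{z\in\mathcal Z}b_z$, and fix $z\in\mathcal Z$ and $1\le j\le n$. If $|x-z|=20j-1$, take $r=20j$. The small ball meets only the bump $b_z$, and the large ball contains every bump. Hence
\[
 u_g(x,20j)\ge\frac{c_1}{2v_d(20j)^d}.
\]
If $|x-z|=20j+10$, then $A_rb_z(x)$ vanishes unless $|r-20j-10|<3$. So \eqref{eq:selector} gives $(1-\epsilon)A_rb_z(x)+\epsilon A_{Rr}k(x)\le0$ for every $r$. Estimating the other terms by \eqref{eq:others} and \eqref{eq:selector}, we obtain, for large $n$,
\[
 \sup_{r>0}u_g(x,r)\le\frac{\epsilon C_1}{v_d(20j)^d}+Cn^{-2d}\le\frac{c_1}{4v_d(20j)^d}.
\]

Put $f=g+\norm{g}_\infty\vartheta$. Here $\vartheta\in C_c^\infty$ satisfies $0\le\vartheta\le1$, equals $1$ on $B(0,50nR)$, and has $\norm{\nabla\vartheta}_1\le C(nR)^{d-1}$. Then $f\ge0$, and both estimates above hold for $M_\varphi f-\norm{g}_\infty$. The Lipschitz function $M_\varphi f$ thus drops by at least $cj^{-d}$ along every ray crossing the annulus $\{20j-1<|x-z|<20j+10\}$. These annuli are disjoint, so
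\[
 \norm{\nabla M_\varphi f}_1\ge c\,\#\mathcal Z\sum_{j=1}^nj^{d-1}j^{-d}\ge c\,\#\mathcal Z\log n .
\]
On the other hand, $\#\mathcal Z\ge c(R/L)^d=cn^dR^{d-1}$, so $\norm{\nabla f}_1\le C\,\#\mathcal Z$. Taking the largest $n$ with $n^{3d^2}\le E$ proves \eqref{eq:lower} and completes the proof of Theorem~\ref{thm:main}.
\end{proof}

\section{The constant for \texorpdfstring{$p>1$}{p>1} and its endpoint limit}\label{sec:p}

We pass from the endpoint to $p>1$ by combining \eqref{eq:localized} with a Whitney decomposition. Long~\cite{Lo} uses a tail inequality of a similar kind for convex bodies.

\begin{proof}[Proof of Proposition \ref{prop:p}]
We keep the normalization of Section 2. By \eqref{eq:kinnunen}, it suffices to prove the bound $C\log\beta$ in the range $1<p\le1+1/\log\beta$. Let $g=|f|$, $m=M_\varphi f$, and $H=M(|\nabla g|)$.

For $\lambda>0$, decompose the open set $\Omega=\{H>\lambda\}$ into Whitney cubes $I$ of side $b_I$. We choose them so that the cubes $5I$ lie in $\Omega$ and have bounded overlap, and so that $\operatorname{dist}(I,\Omega^c)\le Cb_I$. For $x\in I$ and $r\ge b_I$,
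\[
 |\nabla u_g(x,r)|\le\beta r^{-d}\int_{B(x,r)}|\nabla g|\le C_*\beta\lambda ,
\]
where $C_*\ge1$ depends only on $d$. Thus $M_{b_I}g$ is $C_*\beta\lambda$-Lipschitz on $I$. It follows that $\nabla m=\nabla M^{b_I}g$ almost everywhere on $I\cap\{|\nabla m|>C_*\beta\lambda\}$. Outside $\Omega$ we have $|\nabla m|\le\lambda$ almost everywhere, by \eqref{eq:kinnunen}. Summing \eqref{eq:localized} over the cubes gives
\[
 \int_{\{|\nabla m|>C_*\beta\lambda\}}|\nabla m|\le C\log\beta\int_{\{H>\lambda\}}|\nabla g| .
\]
Multiply by $(p-1)\lambda^{p-2}$ and integrate in $\lambda$. By H\"older's inequality and the maximal theorem,
\[
 \norm{\nabla m}_p^p\le C\log\beta\,(C_*\beta)^{p-1}\int|\nabla g|\,H^{p-1}\le C\log\beta\,(C\beta p')^{p-1}\norm{\nabla g}_p^p .
\]
In our range, $p\le2$ and $\beta^{p-1}\le e$, so $(C\beta p')^{p-1}\le C$. This completes the proof.
\end{proof}

\end{document}
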